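\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Generalized symmetries, conservation laws and scaling solutions for a family of 1+1 fifth-order partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the symmetries and the local conservation laws of every order for two families of 1+1 fifth-order equations with kink solutions. For all values of the parameters $\alpha,\beta$ for which the equations are nonlinear, every local generalized symmetry is a Lie point symmetry. This includes the integrable case $\alpha=\beta$. When a potential for $u_{tt}$ is introduced, higher symmetries exist if and only if $\alpha=\beta$, and they are exactly the flows of the fourth Gelfand--Dickey hierarchy. The space of local conservation laws has dimension five, six or seven, except for $\alpha=0$, where it is infinite-dimensional and is described explicitly. For $\alpha=\beta$ the general scaling solution is expressed through the fifth Painlev\'e equation.
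\end{abstract}

\section{Introduction}

Lie's infinitesimal criterion turns the search for the point symmetries of a differential equation into a finite linear problem. Noether enlarged the theory by allowing the generators to depend on derivatives of any order \cite{Noether,Olver}. These generalized symmetries, together with the conservation laws, are the usual algebraic signs of integrability \cite{MSY}. Their classification is no longer a finite problem, since a computation at a fixed order says nothing about the higher orders. For an evolution equation in which this difficulty is overcome we refer to \cite{Vasicek}.

This work concerns the equations
\begin{align}
\Phi_A:\quad& u_{ttt}-u_{txxxx}-\alpha(u_xu_t)_{xx}-\beta(u_xu_{xt})_x=0,\label{A}\\
\Phi_B:\quad& u_{ttt}-u_{txxxx}-u_{txx}-\alpha(u_xu_t)_{xx}-\beta(u_xu_{xt})_x=0,\label{B}
\end{align}
which go back to Wazwaz's study of multiple kinks \cite{W1,W2}. Reductions and conservation laws for particular equations of this kind were obtained in \cite{WLZ,SK}. Kaur and Wazwaz found that the Painlev\'e test is passed for $\alpha=\beta$ \cite{KW}. The closest work is that of Paliathanasis \cite{Pal}, who listed Lie point symmetries and optimal systems for both equations, solved the scaling reduction in the linear approximation, and left the conservation laws for future study. To our knowledge, no completeness result beyond point symmetries is available for these equations.

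We classify the generalized symmetries, the symmetries which depend on a potential for $u_{tt}$, and the local conservation laws. We allow any order, any smooth dependence on the variables, and all real $(\alpha,\beta)\neq(0,0)$. In particular, we find a point symmetry of $\Phi_A$ for $\alpha+\beta=0$ which is missing from \cite{Pal}.

Our tools come from the symbolic method \cite{GD,SW,MNW,NW}, the resonance argument of Zakharov and Schulman \cite{ZS}, and the formal series of the symmetry approach \cite{MSY}. The classifications in \cite{MNW,NW} concern equations of second order in time and assume that the symmetries are polynomial. Here the dispersion relation has a third branch, which vanishes identically, and polynomiality has to be proved.

The paper is organized as follows. Section \ref{sec2} collects the definitions and the resonance relations. The symmetries are classified in Section \ref{sec3} and the conservation laws in Section \ref{sec4}. In Section \ref{sec5} we solve the scaling reduction for $\alpha=\beta$. Section \ref{sec6} contains our conclusions.

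\section{Preliminaries}\label{sec2}

We treat the two equations together by writing the term $u_{txx}$ with a coefficient $\sigma$, so that $\sigma=0$ for $\Phi_A$ and $\sigma=1$ for $\Phi_B$. Throughout, $\alpha$ and $\beta$ are real and not both zero, and $p=\alpha+\beta$.

\subsection{Generalized and potential symmetries}

The equation is the compatibility condition of the potential system
\begin{equation}\label{sys}
u_t=v,\qquad v_t=y_x,\qquad y_t=v_{xxx}+(\sigma+pu_x)v_x+\alpha u_{xx}v .
\end{equation}
The \emph{jet variables} $u_j,v_j,y_j$, $j\geq0$, are the $j$-th $x$-derivatives of $u,v,y$. We set
\[
\ord u_j=j,\qquad \ord v_j=j+2,\qquad \ord y_j=j+3 .
\]
The \emph{weight} of a jet variable is its order plus one, and weights add in products.

Let $\cA$ be the ring of smooth functions of $t,x$ and finitely many jet variables, defined on a product of open intervals. Let $\cP\subset\cA$ consist of the functions which are polynomial in the jet variables. The total derivatives $D=D_x$ and $D_t$ are computed with (\ref{sys}). A function is \emph{local} if it does not depend on $y=y_0$. Since $y_{j+1}=\partial_x^ju_{tt}$, the local functions are the functions of $t,x,u$ and the derivatives of $u$, restricted to the equation.

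For constants $q,r$ consider the operator
\begin{equation}\label{op}
\begin{gathered}
\cL=D_t^3-MD_t-N,\\
M=D^4+D\circ\big((\sigma+pu_1)D+qu_2\big),\qquad N=D\circ(\alpha vD^2+rv_1D).
\end{gathered}
\end{equation}
For $(q,r)=(\alpha,p)$ this is the linearization $\ell$ of the equation, and we then write $M_0,N_0$ for $M,N$. The local solutions of $\ell\phi=0$ are the characteristics of the generalized symmetries, taken modulo trivial ones \cite{Olver}. Solutions which depend on $y$ will be called \emph{potential symmetries}.

\subsection{Conservation laws}

Put $w=u_{tt}$ and regard the equation as an evolution system for $(u,v,w)$. A local function $T$ is a conserved density if $D_tT$ is a total $x$-derivative of a local function. It is trivial if $T$ itself is such a derivative. The variational derivatives of a conserved density solve the adjoint of the linearized system \cite{Olver}. In terms of the \emph{multiplier} $\mu=\delta T/\delta w$, this means that
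\[
\frac{\delta T}{\delta v}=-D_t\mu,\qquad \frac{\delta T}{\delta u}=D_t^2\mu-M_0^\dagger\mu,\qquad \ell^\dagger\mu=0 .
\]
Hence $T$ is trivial if and only if $\mu=0$. Integration by parts gives
\[
-\ell^\dagger=D_t^3-\big(D^4+(\sigma+pu_1)D^2+\beta u_2D\big)D_t-\alpha vD^3-2\alpha v_1D^2 .
\]
It follows that
\begin{equation}\label{adj}
D\circ\ell^\dagger=-\tilde\ell\circ D ,
\end{equation}
where $\tilde\ell$ is the operator (\ref{op}) with $(q,r)=(\beta,2\alpha)$. Note that $\tilde\ell=\ell$ when $\alpha=\beta$.

From now on $\cL$ stands either for $\ell$, or for $\tilde\ell$ with $\alpha\neq0$ and $\alpha\neq\beta$. In both cases
\begin{equation}\label{key}
\alpha(i-1)+r\neq0 .
\end{equation}

\subsection{Resonance analysis}

In this subsection $\sigma=0$. For $\kk=(k,\omega)$ let $\Lambda(\kk)=\omega^3-\omega k^4$. A \emph{wave} is a pair $\kk=(k,\delta k^2)$ with $k\in\mathbb C\setminus\{0\}$ and $\delta\in\{0,\pm1\}$. It is \emph{static} if $\delta=0$. For $\kk'+\kk''=(k,\omega)$, the symbols of the quadratic terms of the equation and of $\cL$ are
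\begin{align*}
\kappa(\kk',\kk'')&=k\big[\alpha k(k'\omega''+k''\omega')+\beta k'k''\omega\big],\\
K(\kk',\kk'')&=k\big[pk'k''\omega'+qk''^2\omega'+\alpha k'^2\omega''+rk'k''\omega''\big].
\end{align*}
One checks that
\begin{equation}\label{cross}
K=\kappa\ \ \text{for }\ell,\qquad K(\kk',\kk'')=-\frac{k}{k'}\,\kappa(-\kk'-\kk'',\kk'')\ \ \text{for }\tilde\ell .
\end{equation}

Take waves $\kk_1,\dots,\kk_m$ with generic $k_j$. Put $e_j=\varrho_je^{k_jx+\omega_jt}$, where the $\varrho_j$ commute and $\varrho_j^2=0$. For a nonempty index set $I$ write $e_I=\prod_{j\in I}e_j$ and $\kk_I=(k_I,\omega_I)=\sum_{j\in I}\kk_j$. Then
\[
u=\sum_IU_Ie_I,\qquad v=u_t,\qquad y=\sum_I\frac{\omega_I^2}{k_I}U_Ie_I
\]
solves (\ref{sys}) if $U_{\{j\}}=1$ and, for $|I|\geq2$,
\begin{equation}\label{U}
\Lambda(\kk_I)U_I=\sum\kappa(\kk_{I'},\kk_{I''})U_{I'}U_{I''}.
\end{equation}
The sum runs over the unordered splittings of $I$ into two nonempty sets. If all the waves in $I$ are static, both sides vanish and we put $U_I=0$. Otherwise $\Lambda(\kk_I)\neq0$.

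Let $\phi$ be a polynomial in the jet variables with constant real coefficients, homogeneous of weight $n+1\geq1$, such that $\cL\phi=0$. On the above solution $\phi=\sum_I\phi_Ie_I$, where
\begin{equation}\label{rec}
\Lambda(\kk_I)\phi_I=\sum_{\emptyset\neq I'\subsetneq I}K(\kk_{I'},\kk_{I\setminus I'})\,\phi_{I'}U_{I\setminus I'} .
\end{equation}
Let $P(\kk)$ be the symbol of the linear part of $\phi$. On waves we have
\[
P(k,\delta k^2)=C_\delta k^n ,
\]
and the three real constants $C_+,C_0,C_-$ determine the linear part.

The difference $\phi_I-P(\kk_I)U_I$ involves only the $U_{I'}$ with $I'\subsetneq I$. We multiply it by $\Lambda(\kk_I)$ and pass to a \emph{resonance}. By this we mean a point where $\Lambda(\kk_I)=0$, those $U_{I'}$ are regular, and none of the sums $k_{I'}$, $I'\subseteq I$, vanishes. We obtain the basic relation
\begin{equation}\label{reso}
\text{right side of (\ref{rec})}=P(\kk_I)\times\text{right side of (\ref{U})}\qquad\text{at a resonance.}
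\end{equation}

\section{Generalized and potential symmetries}\label{sec3}

Both equations admit $\partial_u,\partial_t,\partial_x$. Unless $p=0$ and $\sigma=1$, they also admit the scaling
\[
\Gamma=2t\partial_t+x\partial_x-\Big(u+\frac{2\sigma x}{p}\Big)\partial_u ,\qquad S=2tv+xu_1+u+\frac{2\sigma x}{p},
\]
whose characteristic is $-S$. The term containing $\sigma$ is omitted when $\sigma=0$.

\begin{theorem}\label{th1}
Let $(\alpha,\beta)\neq(0,0)$.
\begin{enumerate}
\item[(a)] Every local generalized symmetry of $\Phi_A$ or $\Phi_B$ is equivalent to a Lie point symmetry. A basis consists of $\partial_u,\partial_t,\partial_x$ and the vector fields of Table \ref{tab1}.
\item[(b)] For $\alpha\neq\beta$ there are no potential symmetries.
\item[(c)] For $\alpha=\beta$ the solutions of $\ell\phi=0$ in $\cA$ have the basis $1$, $S$ and $h_n$, where $n\geq1$, $4\nmid n$, and $h_n$ is the Gelfand--Dickey flow (\ref{hn}).
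\end{enumerate}
\end{theorem}

\begin{table}[ht]\centering
\caption{Local symmetries in addition to $\partial_u,\partial_t,\partial_x$}\label{tab1}
\begin{tabular}{ccccc}
\hline\hline
Parameters & $\Phi_A$ & Total dimension & $\Phi_B$ & Total dimension\\ \hline
$\alpha(\alpha+\beta)\neq0$ & $\Gamma$ & 4 & $\Gamma$ & 4\\
$\alpha+\beta=0$ & $\Gamma,\ x\partial_u$ & 5 & $x\partial_u$ & 4\\
$\alpha=0$ & $\Gamma,\ t\partial_u,\ t^2\partial_u$ & 6 & $\Gamma,\ t\partial_u,\ t^2\partial_u$ & 6\\ \hline\hline
\end{tabular}
\end{table}

We first prove three lemmas for $\cL$, which will also serve for the conservation laws.

\subsection{Polynomial form of the solutions}

\begin{lemma}\label{l1}
Every solution $\phi\in\cA$ of $\cL\phi=0$ belongs to $\cP$.
\end{lemma}

\begin{proof}
We work in the $\cP$-module $\cM=\cA/\cP$, on which $D$, $D_t$ and the partial derivatives act. If $f_z\in\cP$ for all jet variables $z$, then $f\in\cP$. Thus a nonzero $f\in\cM$ has an order $\ord f\geq0$, namely the highest order of a $z$ with $f_z\neq0$. We put $\ord 0=-\infty$. For $f$ of order at most $k$, in $\cM$ or in $\cP$, let
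\[
\partial^\delta_kf=f_{u_k}+\delta f_{v_{k-2}}+\delta^2f_{y_{k-3}},\qquad\delta\in\{0,\pm1\},
\]
where terms with a negative index are omitted. The three expressions vanish together if and only if $\ord f<k$. By (\ref{sys}),
\begin{equation}\label{dd}
\partial^\delta_{k+1}Df=\partial_k^\delta f,\qquad\partial^\delta_{k+2}D_tf=\delta\,\partial^\delta_kf .
\end{equation}

\emph{Step 1: symbols of formal series.} The \emph{height} of a series $B=\sum_{j\leq d}b_jD^j$ with $b_j\in\cM$ is $\sup_j(j+\ord b_j)$. If the height is at most $m$, then $b_j=0$ for $j>m$, and we define
\[
[B]^\delta_m=\sum_{j\le m}\xi^j\eta^{m-j}\,\partial^\delta_{m-j}b_j .
\]
These three series vanish together if and only if the height is less than $m$.

We say that $X=cD^d+\sum_{j<d}x_jD^j$ has \emph{type} $d$ if $c$ is a constant, possibly zero, and $x_j\in\cP$ has order at most $d-1-j$. We then put
\[
[X]^\delta=\sum_{j<d}\xi^j\eta^{d-1-j}\,\partial^\delta_{d-1-j}x_j .
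\]
Let $\zeta=\xi+\eta$. By (\ref{dd}) and the Leibniz rule, $XB$ and $BX$ have height at most $m+d$, and $D_t(B)$ has height at most $m+2$. The terms $x_jD^j$ contribute only to heights below $m+d$. Therefore
\begin{equation}\label{r1}
[XB]^\delta_{m+d}=c\zeta^d[B]^\delta_m,\qquad[BX]^\delta_{m+d}=c\xi^d[B]^\delta_m,\qquad[D_t(B)]^\delta_{m+2}=\delta\eta^2[B]^\delta_m .
\end{equation}
Similarly, if $X'$ has type $d'$ and leading constant $c'$, then $XX'$ has type $d+d'$, $D_t(X)$ has type $d+2$, and
\begin{equation}\label{r2}
[XX']^\delta=c'\xi^{d'}[X]^\delta+c\zeta^d[X']^\delta,\qquad[D_t(X)]^\delta=\delta\eta^2[X]^\delta .
\end{equation}
The operator $M$ has type 4 with $c=1$, and $N$ has type 6 with $c=0$.

\emph{Step 2: two branches of the linearized equation.} Fix $\varepsilon=\pm1$. There is a series $A=\varepsilon D^2+\sum_{j\leq1}a_jD^j$ of type 2 such that
\begin{equation}\label{ric}
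\cT^2A=M_0A+N_0,\qquad\text{where }\ \cT X=D_t(X)+XA .
\end{equation}
Indeed, the coefficient of $D^{j+4}$ in (\ref{ric}) expresses $2a_j$ through $a_1,\dots,a_{j+1}$, and the expression has order at most $1-j$. We apply (\ref{r2}) with $\delta=0$ to (\ref{ric}). The terms $\zeta^4[A]^0$ cancel and $[N_0]^0=0$, so
\begin{equation}\label{TA}
[\cT A]^0=[M_0]^0=\eta\zeta(p\xi+\alpha\eta).
\end{equation}
Define
\[
Y(u_j)=D^j,\qquad Y(v_j)=D^jA,\qquad Y(y_j)=D^{j-1}\cT A,\qquad Y(f)=\sum_zf_z\,Y(z).
\]
The series $Y(z)$ has type $\ord z$. We have $Y(Df)=D\circ Y(f)$ and $Y(D_tf)=\cT Y(f)$. It is enough to check these rules on the jet variables, where they follow from the definitions and (\ref{ric}). The map $Y$ passes to $\cM$.

\emph{Step 3: a bound for the height.} Suppose that the class of $\phi$ in $\cM$ is nonzero and has order $n$. Then $B=Y(\phi)$ has height at most $2n$. Applying $Y$ to $\cL\phi=0$ gives
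\begin{equation}\label{LB}
\begin{split}
\cT^3B-M\cT B-NB={}&p(D^2D_t\phi)D+(p+q)(DD_t\phi)D^2+q(D_t\phi)D^3\\
&+\alpha(D^3\phi)A+(\alpha+r)(D^2\phi)DA+r(D\phi)D^2A .
\end{split}
\end{equation}
The right side has height at most $n+5$. If $B$ has height at most $m$, then by (\ref{r1}) the symbol of the left side at height $m+6$ is
\[
\Lambda(\zeta,\varepsilon\xi^2+\delta\eta^2)\,[B]^\delta_m .
\]
The first factor is a nonzero polynomial for each $\delta$. Hence the height of $B$ is at most $n-1$.

In particular the coefficient of $D^n$ in $B$, which is $\partial_n^\varepsilon\phi$, vanishes. This holds for both signs $\varepsilon$, so in $\cM$
\begin{equation}\label{top}
\phi_{v_{n-2}}=0,\qquad\phi_{y_{n-3}}=-\phi_{u_n}.
\end{equation}
Taking $m=n-1$ and $\delta=0$ in (\ref{LB}), we also obtain
\begin{equation}\label{fin}
\Lambda(\zeta,\varepsilon\xi^2)\,[B]^0_{n-1}=\varepsilon\xi^2\eta^{n+1}\zeta(\alpha\eta+r\xi)\,\phi_{u_n}.
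\end{equation}

\emph{Step 4: the series $[B]^0_{n-1}$ terminates.} For $j\leq-2$, its coefficient of $\xi^j$ is obtained by differentiating the coefficient of $D^j$ in $\sum_z\phi_zY(z)$ with respect to $u_{n-1-j}$. This variable has order greater than $n$, so the derivative acts only on the $Y(z)$ with $\ord z=n$. The result is the coefficient of $\xi^j$ in $\sum_{\ord z=n}\phi_z[Y(z)]^0$.

Now $[Y(u_n)]^0=0$ and $\phi_{v_{n-2}}=0$. For $n\geq3$, equation (\ref{TA}) shows that $[Y(y_{n-3})]^0=\zeta^{n-3}\eta(p\xi+\alpha\eta)$, which is a polynomial. So the coefficient vanishes.

Thus (\ref{fin}) is an identity between Laurent polynomials, and we may put $\xi=1$, $\eta=i-1$. The left side vanishes, and (\ref{key}) gives $\phi_{u_n}=0$. Together with (\ref{top}), this contradicts $\ord\phi=n$.
\end{proof}

\subsection{Homogeneous solutions}

For $n\geq0$ let $\cH_n$ be the space of solutions of $\cL\phi=0$, with $\sigma=0$, which have constant real coefficients and are homogeneous of weight $n+1$.

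\begin{lemma}\label{l2}
An element of $\cH_n$ is determined by $C_+$. Moreover, $\cH_n=0$ except possibly in the following cases:
\begin{enumerate}
\item[(i)] $\cL=\ell$, $\alpha\neq\beta$ and $n\in\{1,2\}$;
\item[(ii)] $\cL=\ell$, $\alpha=\beta$ and $4\nmid n$;
\item[(iii)] $\cL=\tilde\ell$ and $n\in\{1,3\}$.
\end{enumerate}
In (i) and (ii), a nonzero element has $C_0\neq0$ for odd $n$, and $C_\delta=\delta C_+$ for even $n$. In (iii) with $n=3$, the coefficient of $y$ is $(2\alpha+\beta)C_+/(2\alpha)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a nonzero solution has a nonzero linear part.} Suppose that the lowest degree of a monomial in $\phi$ is $m\geq2$. For $|I|=m$, the coefficient $\phi_I$ is the symbol of the part of degree $m$. By (\ref{rec}) it vanishes unless all $m$ waves are static. The jets of the waves span every finite jet space. Hence this symbol, on static waves, is a nonzero homogeneous polynomial $R(k_1,\dots,k_m)$.

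Add the wave $(1,1)$ to $m$ static waves, and put $\eta=k_1+\dots+k_m$. For the set $I$ of all $m+1$ waves, (\ref{rec}) reads
\[
\Lambda(1+\eta,1)\,\phi_I=\eta(1+\eta)(\alpha\eta+r)\,R .
\]
Since $P=0$, the function $\phi_I$ is regular at a generic point of the hyperplane $\eta=i-1$. By (\ref{key}), $R$ vanishes on this hyperplane. By homogeneity $R=0$, which is a contradiction.

\emph{Step 2: three-wave resonances for $\ell$.} For two waves, (\ref{reso}) becomes
\[
\kappa(\kk_1,\kk_2)\big[P(\kk_1)+P(\kk_2)-P(\kk_1+\kk_2)\big]=0 .
\]
We use the pairs $\{(1,\pm1),(i-1,0)\}$, $\{(1,1),(-2,0)\}$ and $\{(1,1),(i,-1)\}$. Up to nonzero numerical factors, the values of $\kappa$ are $\beta+i\alpha$, $\alpha-\beta$ and $\alpha$. Hence
\begin{gather}
C_\pm+(i-1)^nC_0=i^nC_\mp,\label{R1}\\
(\alpha-\beta)\big[(1-(-1)^n)C_++(-2)^nC_0\big]=0,\label{R2}\\
\alpha\big[(1+i^n)C_+-(1+i)^nC_0\big]=0.\label{R3}
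\end{gather}
If $n\equiv2\pmod4$, then $(i-1)^n$ is purely imaginary, and (\ref{R1}) gives $C_0=0$ and $C_-=-C_+$. For all other $n$ it gives $C_-=C_+$ and $(i-1)^nC_0=(i^n-1)C_+$. Thus $C_+$ determines $\phi$. Moreover, $C_0=0$ for even $n$, and $|C_0|=2^{(1-n)/2}|C_+|$ for odd $n$.

If $\alpha=\beta$ and $4\mid n$, then (\ref{R3}) gives $C_+=0$. This proves (ii). If $\alpha\neq\beta$ and $n$ is odd, then (\ref{R2}) gives $C_0=2^{1-n}C_+$, so $n=1$ or $C_+=0$.

\emph{Step 3: three-wave resonances for $\tilde\ell$.} Put $\nu=n-1$ and $\hat P(\kk)=P(\kk)/k$. By (\ref{cross}) and (\ref{reso}), any three waves with sum zero satisfy
\[
\hat P(\kk_1)\kappa(\kk_2,\kk_3)+\hat P(\kk_2)\kappa(\kk_1,\kk_3)+\hat P(-\kk_3)\kappa(\kk_1,\kk_2)=0 .
\]
The ordered triple $(1,1),(1,-1),(-2,0)$ gives $C_-=C_+$. After exchanging its last two members, it gives $(1-(-1)^\nu)C_+=0$. The triple $(1,1),(i,-1),(-1-i,0)$ gives
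\[
2i\alpha(1+i)^\nu C_0=\big[\beta+i\alpha-i^\nu(\beta-i\alpha)\big]C_+ .
\]
So $C_+$ determines $\phi$, and $\nu$ is even if $\phi\neq0$. For $\nu=2$ we get $2\alpha C_0=-\beta C_+$. The coefficient of $y$ is then $C_+-C_0$, as stated.

\emph{Step 4: a family of four-wave resonances.} Let $\alpha\neq\beta$ and
\begin{gather*}
\kk_1=(a,a^2),\qquad\kk_2=(b,b^2),\qquad\kk_3=(c,-c^2),\qquad\kk_4=(d,0),\\
c^2=a^2+b^2,\qquad d=-a-b-c,\qquad Q=a^2+ab+b^2,
\end{gather*}
with $a,b,c$ real and $ab(a+b)\neq0$. These four waves have sum zero, and any three of them form a resonance. From (\ref{U}),
\begin{gather*}
U_{12}=-\frac{(a+b)\big(\alpha(a+b)^2+\beta c^2\big)}{4c^2Q},\qquad U_{23}=-\frac{p}{4(b+c)},\\
U_{14}=-\frac{d\big(\alpha(b+c)-\beta a\big)}{4bc(b+c)},\qquad U_{34}=\frac{d(a+b)\big(\beta c-\alpha(a+b)\big)}{4abQ}.
\end{gather*}
The values of $U_{13}$ and $U_{24}$ follow from those of $U_{23}$ and $U_{14}$ by exchanging $a$ and $b$.

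Let $W_l$ be the right side of (\ref{U}) for the three waves other than $\kk_l$. Then
\begin{align*}
W_1=-\frac{ad}4\Big\{&ap\big(\alpha(b-c)+\beta a\big)+\big(\alpha(a+c)-\beta b\big)\big(\alpha(2c-a)-\beta a\big)\\
&+\frac{a+b}{Q}\big(\beta c-\alpha(a+b)\big)\big(\alpha(Q+b^2)+\beta a(a+b)\big)\Big\},\\
W_3=-\frac{cd}4\Big\{&\big(\alpha(b+c)-\beta a\big)\big(\alpha(c-2b)+\beta c\big)+\big(\alpha(a+c)-\beta b\big)\big(\alpha(c-2a)+\beta c\big)\\
&+\frac{a+b}{Q}\big(\alpha(a+b)^2+\beta c^2\big)\big(\alpha c-\beta(a+b)\big)\Big\},\\
W_4=\frac{\alpha d^2}4\,&(a+b)(a+b-c)\Big\{\frac{\alpha(a+b)^2+\beta c^2}{Q}-p\Big\},
\end{align*}
and $W_2$ is $W_1$ with $a$ and $b$ exchanged. We collect the coefficients of $\alpha^2,\alpha\beta,\beta^2$ and use $c^2=a^2+b^2$. With
\[
G=\frac{(\alpha-\beta)d}{4Q}\neq0,\qquad E=(a+b)\big(Q+c(a+b)\big),
\]
the result is
\begin{equation}\label{W}
\begin{aligned}
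W_1&=Ga^2\big[\alpha b(Q+b^2)+\beta E\big],&W_2&=Gb^2\big[\alpha a(Q+a^2)+\beta E\big],\\
W_3&=-Gc^2\big[\alpha ab(a+b)+\beta E\big],&W_4&=-2G\alpha a^2b^2(a+b).
\end{aligned}
\end{equation}

\emph{Step 5: end of the proof for $\ell$.} Let $n$ be even, so that $C_0=0$. By (\ref{rec}) we have $\phi_{ij}=(P(\kk_i)+P(\kk_j))U_{ij}$. Hence (\ref{reso}), for $I=\{1,2,4\}$, is
\[
W_3\,C_+(a^n+b^n-c^n)=0 .
\]
At $(a,b,c)=(3,4,\pm5)$ the values of $W_3$ are nonzero multiples of $\alpha+6\beta$ and of $6\alpha+\beta$. These cannot both vanish. Since $3^n+4^n=5^n$ only for $n=2$, case (i) follows.

\emph{Step 6: end of the proof for $\tilde\ell$.} At the resonance $-\kk_{12}=\kk_{34}$, and $\Lambda$ is odd. So (\ref{cross}) and (\ref{rec}) give
\[
\frac{\phi_{12}}{k_{12}}=\frac{\kappa(\kk_{34},\kk_2)\hat P(\kk_1)+\kappa(\kk_{34},\kk_1)\hat P(\kk_2)}{\Lambda(\kk_{34})},
\]
and similarly for $\phi_{13}$ and $\phi_{23}$. We insert these into (\ref{reso}) for $I=\{1,2,3\}$ and use $\kappa(\kk_4,\kk_3)/\Lambda(\kk_{34})=U_{34}$ and its analogues. The coefficient of $\hat P(\kk_l)$ on the left side becomes $-k_IW_l$. Therefore
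\[
C_+\big(a^\nu W_1+b^\nu W_2+c^\nu W_3\big)+C_0(-d)^\nu W_4=0 .
\]
Let $\nu\geq4$ be even. Put $a=1$ and $c=-\sqrt{1+b^2}$, divide by $G$, and let $b\to0$. We have $d=O(b)$ and $E=O(b^2)$. The terms containing $\beta$ sum to $\beta C_+E(1+b^{\nu+2}-c^{\nu+2})=O(b^4)$. By (\ref{W}), the remaining terms are
\[
\alpha C_+b\big[Q+b^2-(1+b)c^{\nu+2}\big]+O(b^6)=\tfrac12(2-\nu)\,\alpha C_+b^3+O(b^4).
\]
Hence $C_+=0$, and (iii) follows.
\end{proof}

\subsection{Explicit dependence on $t$ and $x$}

The weight of $\phi\in\cP$ is the highest weight of its monomials in the jet variables. When $\cH_n\neq0$, let $\psi_n\in\cH_n$ be the element with $C_+=1$.

\begin{lemma}\label{l3}
Let $\phi\in\cP$ have weight $n+1\geq1$ and satisfy $\cL\phi=0$. Then $\cH_n\neq0$, and the part of $\phi$ of highest weight is $f\psi_n$. The factor $f$ is constant for odd $n$, and $f=c_1+c_2t$ for even $n$.
\end{lemma}

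\begin{proof}
Neither $\sigma$ nor the derivatives of the coefficients of $\phi$ contribute to the terms of weight $n+7$ in $\cL\phi$. So at each point $(t,x)$ the highest part of $\phi$ lies in $\cH_n$. By Lemma \ref{l2} it equals $f(t,x)\psi_n$, and $n\geq1$.

Let $\Omega(\xi)=\xi^2(1+\sigma\xi^{-2})^{1/2}=\xi^2+\sigma/2+O(\xi^{-2})$. On $u=e^{\xi x+\delta\Omega(\xi)t}$, the part of $\phi$ linear in the jet variables equals $F_\delta u$, where
\[
F_\delta=C_\delta f\,\xi^n+g_\delta(t,x)\,\xi^{n-1}+\dots
\]
and $C_\delta$ refers to $\psi_n$. The linear terms of $\cL\phi=0$ give
\begin{equation}\label{tr}
\prod_{\delta'\in\{0,\pm1\}}\big(\partial_t+\delta\Omega(\xi)-\delta'\Omega(\xi+\partial_x)\big)F_\delta=O(\xi^{3+|\delta|}).
\end{equation}
The right side comes from the part of $\phi$ free of jet variables. The two factors with $\delta'\neq\delta$ are invertible series in $\xi^{-1}$ of degree two. Removing them, we find
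\begin{equation}\label{tr2}
f_x=0,\qquad\partial_xg_\pm=\pm\tfrac12C_\pm f_t,\qquad C_0f_t=0 .
\end{equation}
If $f_t\not\equiv0$, then the partial derivative $\partial_x\phi$ is a solution of weight $n$ with highest part $\frac12f_t\psi_{n-1}$. For $\tilde\ell$ this is impossible, because $\cH_0=\cH_2=0$. For $\ell$ and odd $n$, $f$ is constant because $C_0\neq0$. For $\ell$ and even $n$, this last fact applied to $\partial_x\phi$ shows that $f_t$ is constant.
\end{proof}

It remains to find the solutions $f(t,x)$ of weight zero. The coefficients of $u_3$, $v_2$ and $v_1$ in $\cL f$ are $-qf_t$, $-rf_x$ and $-(\alpha+r)f_{xx}$. The term free of jet variables is $f_{ttt}-f_{txxxx}-\sigma f_{txx}$. It follows that these solutions are spanned by
\begin{equation}\label{zero}
\begin{array}{llll}
\text{for }\ell:&1\ \text{ if }\alpha p\neq0;&1,x\ \text{ if }p=0;&1,t,t^2\ \text{ if }\alpha=0;\\
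\text{for }\tilde\ell:&1\ \text{ if }\beta\neq0;&1,t,t^2\ \text{ if }\beta=0.&
\end{array}
\end{equation}

\subsection{Proof of Theorem \ref{th1} for $\alpha\neq\beta$}

Here $\psi_1=u_1$ and $\psi_2=v$. Put $S_0=2tv+xu_1+u$. Then $\ell S_0=2\sigma v_2$ and $\ell x=-pv_2$, so $\ell S=0$ whenever $S$ is defined. In that case Lemmas \ref{l1}--\ref{l3} show that subtracting a combination of $S$, $v$ and $u_1$ from any solution leaves one of the functions (\ref{zero}).

If $p=0$ and $\sigma=1$, we must exclude a solution with highest part $2tv$. Such a solution would be $S_0+\chi$, where $\chi$ has weight at most 2 and $\ell\chi=-2v_2$. The inhomogeneous term has weight 5, and it can be absorbed in the right side of (\ref{tr}). So the proof of Lemma \ref{l3} for $n\leq1$ applies to $\chi$, and gives $\chi=c_1u_1+f(t,x)$. The coefficient of $v_2$ in $\ell\chi$ is then $-pf_x=0$, a contradiction.

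All the characteristics found belong to point symmetries. This proves (b), and (a) for $\alpha\neq\beta$.

\subsection{Special case $\alpha=\beta$}

Replacing $u$ by the new unknown $\alpha u/4+\sigma x/8$, we may assume that $\alpha=\beta=4$ and $\sigma=0$. Let
\[
L=(D^2+2u_1)^2-i(2vD+v_1)-y .
\]
A direct computation gives
\[
i[D^2+2u_1,L]=4D\circ v_1D+v_3-4u_2v-i(2y_1D+y_2),
\]
and by (\ref{sys}) this equals $D_t(L)$. We also have $(L^{1/2})_+=D^2+2u_1$. Thus $D_t=i\partial_2$, where
\[
\partial_nL=[(L^{n/4})_+,L]
\]
are the flows of the fourth Gelfand--Dickey hierarchy. We use the classical facts that these flows commute, that $\partial_1=D$, and that $\partial_m\res L^{n/4}=\partial_n\res L^{m/4}$ \cite{Dickey}. Here $\res$ is the coefficient of $D^{-1}$.

Since $\res L^{1/4}=u_1$ and $\res L^{1/2}=-iv$, we have $\partial_nu_1=D\res L^{n/4}$ and $\partial_nv=D_t\res L^{n/4}$. Applying $\partial_n$ to the equation $D_t^2v=M_0v$ shows that
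\begin{equation}\label{hn}
h_n=i^{\,n-1}\res L^{n/4}
\end{equation}
satisfies $\ell h_n=0$. The polynomial $h_n$ is homogeneous of weight $n+1$. It is real, because the formal adjoint of $L$ is its complex conjugate. The first members are
\[
h_1=u_1,\qquad h_2=v,\qquad h_3=\tfrac14(3y-u_3-6u_1^2).
\]
From $\partial L/\partial y=-1$ we obtain
\begin{equation}\label{dy}
\frac{\partial h_n}{\partial y}=-\frac n4\,h_{n-4},\qquad\text{with }\ h_{-1}=-1 .
\end{equation}
By induction, $h_n\neq0$ for $4\nmid n$. Hence $h_n$ spans $\cH_n$.

By Lemmas \ref{l1}--\ref{l3} and induction on the weight, part (c) follows once we exclude a solution $\phi$ with highest part $t\psi_n$, where $n\equiv2\pmod4$ and $n\geq6$. Suppose that one exists, and take $n$ minimal.

The solutions $\partial_x\phi$ and $\partial_t\phi-\psi_n$ have lower weight, so they are combinations of $1$, $S$ and the $h_m$. Hence $\phi$ is also polynomial in $t$ and $x$. The operator $\ell$ is homogeneous when $x$ and $t$ are given the weights $-1$ and $-2$. Passing to a homogeneous component, we may assume that
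\[
\phi=t\psi_n+x\chi'+\chi ,
\]
where $\chi'$ and $\chi$ have constant coefficients and are homogeneous of weights $n$ and $n-1$. By (\ref{tr2}), on a wave $e=e^{kx+\delta k^2t}$ with $\delta=\pm1$, the linear part of $\phi$ equals
\[
\big(\delta k^nt+\tfrac12k^{n-1}x+\lambda_\delta k^{n-2}\big)e=\big(\tfrac12k^{n-1}\partial_k+\lambda_\delta k^{n-2}\big)e
\]
for some constants $\lambda_\pm$.

Consider the solution $u=e_1+e_2+U_\delta e_1e_2$ built from $\kk_1=(\xi,\xi^2)$ and $\kk_2=(\eta,\delta\eta^2)$. By (\ref{U}),
\[
U_+=-\frac{2(\xi+\eta)}{\xi^2+\eta^2},\qquad U_-=-\frac2{\xi+\eta},\qquad\text{so that}\qquad U_\delta=-\frac2\xi-\frac{2\delta\eta}{\xi^2}+O(\eta^2).
\]
The vector field
\[
Z=\tfrac12\xi^{n-1}\partial_\xi+\tfrac12\eta^{n-1}\partial_\eta+\lambda_+\xi^{n-2}\varrho_1\partial_{\varrho_1}+\lambda_\delta\eta^{n-2}\varrho_2\partial_{\varrho_2}
\]
acts only on the parameters, so $Zu$ solves the linearized equation. The difference $\phi-Zu$ is a polynomial in $t,x$ multiplied by $e_1e_2$. It is annihilated by $D_t^3-D_tD^4$, and it therefore vanishes, because $\Lambda(\kk_1+\kk_2)\neq0$.

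Let $P_\chi$ and $R_\delta$ be the symbols of the linear and quadratic parts of $\chi$. At $t=x=0$ and $\xi=1$, the identity $\phi=Zu$ gives
\[
P_\chi(1+\eta,1+\delta\eta^2)\,U_\delta+R_\delta=1+2\delta\eta+\lambda_+U_\delta+O(\eta^2).
\]
We have $P_\chi(1+\eta,1+\delta\eta^2)=\lambda_++\lambda'\eta+O(\eta^2)$, with $\lambda'$ independent of $\delta$. Hence
\[
R_+-R_-=4\eta+O(\eta^2).
\]
On the other hand, the sign $\delta$ enters $R_\delta$ only through the factors $\delta\eta^{j+2}$ which come from the variables $v_j$. Thus $R_+-R_-=O(\eta^2)$. This contradiction proves (c).

Finally, the polynomials $h_{n-4}$ with $n\geq3$ and $4\nmid n$ are nonzero and have distinct weights. By (\ref{dy}), a combination of $1$, $S$ and the $h_n$ is local only if it contains no $h_n$ with $n\geq3$. This proves (a) for $\alpha=\beta$, and completes the proof of Theorem \ref{th1}.\qed

\section{Conservation laws}\label{sec4}

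Table \ref{tab2} lists conserved densities and their multipliers. In its last row
\[
J=u_{tt}-u_{xxxx}-(\sigma+\beta u_x)u_{xx},
\]
and $F$ is an arbitrary smooth function of finitely many arguments.

\begin{table}[ht]\centering
\caption{Local conservation laws of $\Phi_A$ $(\sigma=0)$ and $\Phi_B$ $(\sigma=1)$, with $v=u_t$ and $w=u_{tt}$}\label{tab2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccl}
\hline\hline
Parameters & Multiplier & Density\\ \hline
all & $1$ & $w$\\
all & $t$ & $tw-v$\\
all & $t^2$ & $t^2w-2tv+2u$\\
all & $x$ & $xw+\frac\beta2u_1^2$\\
all & $u$ & $uw-\frac12v^2-\frac12u_2^2+\frac\sigma2u_1^2+\frac{\alpha+2\beta}6u_1^3$\\
$\beta=0$ & $tx$ & $x(tw-v)$\\
$\beta=0$ & $t^2x$ & $x(t^2w-2tv+2u)$\\
$2\alpha+\beta=0$ & $u_2$ & $u_2w+\frac12v_1^2+\frac12u_3^2-\frac\sigma2u_2^2+\frac\alpha2u_1u_2^2$\\
$\alpha=0$ & $\delta F/\delta J$ & $F(x,J,DJ,D^2J,\dots)$\\ \hline\hline
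\end{tabular}
\end{table}

\begin{theorem}\label{th2}
Let $(\alpha,\beta)\neq(0,0)$. Modulo trivial densities, every local conserved density of $\Phi_A$ or $\Phi_B$ is a linear combination of those in Table \ref{tab2}. The space of local conservation laws has dimension $5$ if $\alpha\beta(2\alpha+\beta)\neq0$, dimension $6$ if $2\alpha+\beta=0$, and dimension $7$ if $\beta=0$. It is infinite-dimensional if $\alpha=0$.
\end{theorem}

We first check that the densities are conserved. We have
\[
D_tw=DV,\qquad V=D(v_2+\sigma v+\alpha u_1v)+\beta u_1v_1 .
\]
This settles the multipliers which depend only on $t$ and $x$. Modulo total $x$-derivatives,
\[
uDV\equiv u_2v_2-\sigma u_1v_1-\tfrac12(\alpha+2\beta)u_1^2v_1 .
\]
When $2\alpha+\beta=0$, we also have
\[
u_2DV\equiv-u_3v_3+\sigma u_2v_2-\alpha u_1u_2v_2-\tfrac12\alpha u_2^2v_1 .
\]
These two identities settle the multipliers $u$ and $u_2$. For $\alpha=0$ the equation is $D_tJ=0$, which settles the last row. We now prove that the list is complete.

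\subsection{Case $\alpha\neq0$}

Let $\mu$ be a multiplier. By (\ref{adj}), $\gamma=D\mu$ is a local solution of $\tilde\ell\gamma=0$.

Suppose first that $\alpha=\beta$. Then $\tilde\ell=\ell$, and Theorem \ref{th1} gives $\gamma=c_1+c_2u_1+c_3v+c_4S$. Since $\gamma$ is a total derivative, $\delta\gamma/\delta v=c_3+2c_4t$ vanishes. So $\gamma=D(c_1x+c_2u)$.

Suppose now that $\alpha\neq\beta$. By Lemmas \ref{l1}--\ref{l3}, $\gamma$ has weight 4, 2 or 0, and in the first two cases its highest part is a constant multiple of $\psi_3$ or $\psi_1$. Since $\gamma$ does not depend on $y$, Lemma \ref{l2} allows weight 4 only if $2\alpha+\beta=0$. In that case $\psi_3=u_3$, and we remove this part by subtracting a multiple of $u_2$ from $\mu$. Subtracting a multiple of $u$ then removes $\psi_1=u_1$. What remains of $\gamma$ is given by (\ref{zero}). It is removed by a multiple of $x$, together with multiples of $tx$ and $t^2x$ if $\beta=0$.

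In both cases we are left with $D\mu=0$. Then $\mu=\mu(t)$, and $\ell^\dagger\mu=0$ reduces to $\mu_{ttt}=0$. The multipliers in question are linearly independent, so the dimensions are as stated.

\subsection{Special case $\alpha=0$}

Let $\cB=D_t^2-D^4-D\circ(\sigma+\beta u_1)D$ be the linearization of $J$. Then $\ell=D_t\cB$ and $\ell^\dagger=-\cB D_t$. If $\mu$ is a multiplier, then $D_t\mu$ is annihilated by $\cB$, and hence by $\ell$. By Theorem \ref{th1} it is a combination of $1,t,v,t^2,u_1,S$. Now
\[
\cB1=\cB t=\cB v=0,\qquad\cB t^2=2,\qquad\cB u_1=DJ,\qquad\cB S=xDJ+5J .
\]
The last three expressions are linearly independent. Hence, after subtracting a combination of $t$, $t^2$ and $u$, we may assume that $D_t\mu=0$.

Use $t,x,u_j,v_j$ and $J_j=D^jJ$ as local coordinates. Then
\[
D_tu_j=v_j,\qquad D_tv_j=u_{j+4}+J_j+(\text{terms in }u_1,\dots,u_{j+2}),\qquad D_tJ_j=0 .
\]
Suppose that $\mu$ depends on some $u_j$ or $v_j$, and let $m$ be the highest order of such a variable. Differentiating $D_t\mu=0$ with respect to $v_m$ and $u_{m+2}$ gives $\mu_{u_m}=\mu_{v_{m-2}}=0$, a contradiction. So $\mu$ is independent of the $u_j$ and $v_j$, and then also of $t$.

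In these coordinates $\mu=\delta T/\delta J$. Fix $t$ in $T$, and replace $u$ and $v$ by fixed functions of $x$. This gives a function $F(x,J,J_1,\dots)$ with $\delta F/\delta J=\mu$. The density $T-F$ is conserved and has zero multiplier, so it is trivial. This completes the proof of Theorem \ref{th2}.\qed

\section{Similarity solutions}\label{sec5}

The reduction by $\Gamma$ was solved in \cite{Pal} only after linearization. For $\alpha=\beta$ it can be solved exactly. The fifth Painlev\'e equation is expected here, since it is the $A_3^{(1)}$ member of the systems of Noumi and Yamada \cite{NY}, which are related to scaling reductions of the Drinfeld--Sokolov hierarchies. We give a direct derivation.

\begin{theorem}\label{th3}
Let $\alpha=\beta$. In a region where $xt\neq0$, every $\Gamma$-invariant solution of $\Phi_A$ or $\Phi_B$ has the form
\begin{equation}\label{sol}
\frac\alpha4u+\frac\sigma8x=\frac{x^3}{32t^2}+\frac2x\big(m+H(s)\big),\qquad s=\frac{x^2}{2t},
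\end{equation}
where $m,c_1,c_2$ are constants and
\begin{equation}\label{PV}
(sH'')^2+(H-sH')^2-4H'^2(H-sH')-\big(4m+\tfrac14\big)H'^2+c_1H'+c_2=0 .
\end{equation}
Conversely, every analytic solution of (\ref{PV}) with $H''\not\equiv0$ gives a solution (\ref{sol}).
\end{theorem}

\begin{proof}
As before, we may take $\alpha=\beta=4$ and $\sigma=0$. An invariant function has the form $u=2\Theta(s)/x$. Write $u=\partial_xF(s)$, where $sF'=\Theta$. The equation states that
\[
F_{ttt}-F_{txxxx}-8F_{xx}F_{xxt}-4F_{xt}F_{xxx}
\]
does not depend on $x$. This expression is $t^{-3}$ times a function of $s$, so that function is constant. Using $F_t=-\Theta/t$ and $F_{xx}=(2\Theta'-\Theta/s)/t$, we obtain
\[
s^2\Theta''''+3s\Theta'''+\tfrac34\Theta''+2\Theta'^2+12s\Theta'\Theta''-4\Theta\Theta''-\tfrac14(s^2\Theta''+4s\Theta'+2\Theta)=c_0 .
\]
Put $\Theta=s^2/16+m+H$ with $m=\frac3{32}-c_0$. Then
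\[
s^2H''''+3sH'''+\big(\tfrac34-4m\big)H''+2H'^2+12sH'H''-4HH''+s^2H''+sH'-H=0 .
\]
One integration gives
\[
s^2H'''+sH''+6sH'^2-4HH'-s(H-sH')-\big(4m+\tfrac14\big)H'+\tfrac12c_1=0 .
\]
The left side, multiplied by $2H''$, is the derivative of the left side of (\ref{PV}). The steps can be reversed when $H''\not\equiv0$.
\end{proof}

With $H(s)=\Sigma(\tau)$ and $\tau=is$, equation (\ref{PV}) becomes
\[
(\tau\Sigma'')^2=(\Sigma-\tau\Sigma'+2\Sigma'^2)^2-4\prod_{j=0}^3(\Sigma'+\nu_j),
\]
where the constants $\nu_j$ are defined by
\[
\prod_{j=0}^3(X+\nu_j)=X^4-\big(m+\tfrac1{16}\big)X^2-\tfrac i4c_1X-\tfrac14c_2 .
\]
This is the sigma form of the fifth Painlev\'e equation \cite{JM}, in the normalization $\sum\nu_j=0$.

\section{Conclusion}\label{sec6}

We have classified the symmetries and the local conservation laws of $\Phi_A$ and $\Phi_B$ at all orders and for all nonlinear values of the parameters. The local symmetries form a Lie algebra of point symmetries of dimension four, five or six. The local conservation laws are those of Table \ref{tab2}. For $\alpha=\beta$ we have also reduced the scaling solutions to the fifth Painlev\'e equation.

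These results bear on the question raised in \cite{Pal} about the relation between conservation laws and kinks. The integrable case $\alpha=\beta$, in which multiple kinks were found, has four local symmetries and five local conservation laws, exactly as a generic member of the family does. The additional local conservation laws occur for other values of the parameters. The integrable case is instead singled out by the potential symmetries, and (\ref{dy}) explains why: every Gelfand--Dickey flow beyond the second depends on $y$.

We have considered only the potential $y$. Symmetries which depend on further nonlocal variables, and the 2+1 extensions discussed in \cite{Pal}, remain to be classified.

\end{document}
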